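\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Vol}{\mathrm{Vol}_{\mathbb Z}}
\newcommand{\ehr}{\mathrm{ehr}}
\newcommand{\Z}{{\mathbb Z}}

\title{A counting proof of the relation between integral points and volumes of faces of simple lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dickenstein, Nill and Vergne computed the degree of the discriminant of a smooth lattice polytope from the interior integral points of dilates of its faces of at least half the dimension. We derive their formula, for all simple lattice polytopes, from one finite difference, Ehrhart reciprocity and one inclusion-exclusion. The odd and even dimensional formulas are two cases of a single identity with a free integer parameter.

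\medskip
\noindent{\bf R\'esum\'e.}
La formule de Dickenstein, Nill et Vergne pour le degr\'e du discriminant est d\'eduite, pour tout polytope entier simple, d'une diff\'erence finie, de la r\'eciprocit\'e d'Ehrhart et d'un crible. Les cas pair et impair proviennent d'une m\^eme identit\'e \`a un param\`etre entier.
\end{abstract}

\section{Introduction}

The volume of a lattice polytope can be found by counting integral points in its dilates. Let $F\subset{\mathbb R}^n$ be a $p$-dimensional polytope with vertices in $\Z^n$. Write $F^\circ$ for its relative interior and $\Vol(F)$ for its lattice volume, which is $1$ for a unimodular $p$-simplex. By the theorems of Ehrhart and Macdonald \cite{E,Mac} (see also \cite[Ch.~3--5]{BR}), there is a polynomial $\ehr_F(t)$ with leading term $\Vol(F)\,t^p/p!$ such that, for all integers $i\ge1$,
\begin{equation}\label{eq:ehr}
\ehr_F(i)=|iF\cap\Z^n|,\qquad \ehr_F(-i)=(-1)^p\,|iF^\circ\cap\Z^n|.
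\end{equation}
This is the only result on integral points that we use.

For an $n$-dimensional lattice polytope $P\subset{\mathbb R}^n$, put
\begin{equation}\label{eq:c}
c(P)=\sum_F(-1)^{n-\dim F}(\dim F+1)\,\Vol(F),
\end{equation}
where $F$ runs over the nonempty faces of $P$, including $P$. Suppose that the projective toric variety of $P$ is smooth. Then $c(P)$ is the degree of its discriminant, and $c(P)=0$ exactly when the variety is dual defective, that is, when its dual is not a hypersurface \cite[Ch.~9, Th.~2.8]{GKZ}.

Dickenstein, Nill and Vergne \cite[Th.~3.1]{DNV} expressed $c(P)$, for any simple $P$, through the interior integral points of dilates of the faces of dimension at least $\lceil n/2\rceil$. The purpose of this note is a simpler proof of their theorem, which is contained in Theorem~\ref{main} below.

The case of polytopes with $\lfloor n/2\rfloor+1$ initial dilates free of interior integral points had been treated in \cite[Th.~2.1 (i)]{DN}, with binomial identities verified by Zeilberger's algorithm. For the general formula, the only proof we know is that of \cite{DNV}. It introduces an involution $S$ on sequences of polynomials and establishes a formal identity for $S$. One side is expanded by finite differences, and the other side is brought to the same form by extracting coefficients from a generating polynomial for $S$. This is written out for odd $n$, and even $n$ requires a similar computation. The extended Dehn--Sommerville equations then carry the identity over to polytopes.

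We keep the first move of that computation, a finite difference of $t\,\ehr_F(t)$. Our observation is that, after summing over the faces, each term of this difference is already a term of the answer. At a negative argument this is reciprocity. At a positive argument it is seen by asking how often a single integral point is counted. The involution, its generating polynomial, the formal identity and the Dehn--Sommerville equations are thus not needed, and the parity of $n$ plays no role.

Section~\ref{sec:sieve} gives the count at one point, which is the only place where $P$ has to be simple. That identity is known. It follows by Pascal's rule from a lemma of Materov \cite[Lemma~10.1]{Mat}, proved there by a contour integral, and the underlying classical convolution is also used in \cite[\S2]{DN}. We prove it by the standard sieve for subsets.

Section~\ref{sec:main} contains the theorem and its proof, followed by the criterion for dual defect. Each of the two halves of our formula \eqref{eq:main} is a sum of the type first considered in \cite[\S2]{DN}.

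The last section is not needed for the main theorem. It shows that the same argument gives the formal identity \cite[Th.~2.1]{DNV} as well.

\section{A sieve}\label{sec:sieve}

Throughout, $\binom rk$ is the number of $k$-element subsets of an $r$-element set, so it is zero for $k<0$ and for $k>r$.

\begin{lemma}\label{sieve}
Let $x$ lie in the relative interior of a $q$-dimensional face of a simple $n$-dimensional polytope. For every integer $k$, summing over the faces that contain $x$,
\[
\sum_{F\ni x}(-1)^{n-\dim F}\binom{\dim F+1}{k}=\binom{q+1}{n+1-k}.
\]
\end{lemma}

\begin{proof}
Let $R$ be the set of facets through $x$. As the polytope is simple, $|R|=n-q$, and the faces through $x$ correspond bijectively to the subsets $J\subseteq R$, the face cut out by $J$ having dimension $n-|J|$. Enlarge $R$ to a set $X$ with $n+1$ elements, and count the $k$-subsets of $X$ that contain $R$. Since $\binom{n+1-|J|}{k}$ of the $k$-subsets of $X$ are disjoint from $J$, inclusion-exclusion gives the left side. Choosing the complement of the subset inside $X\setminus R$ gives the right side.
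\end{proof}

\section{An application to volumes of faces}\label{sec:main}

For $i\ge1$, let $I_p(i)=\sum_{\dim F=p}|iF^\circ\cap\Z^n|$, the sum being over the $p$-dimensional faces of $P$.

\begin{theorem}\label{main}
If $P$ is a simple lattice polytope of dimension $n$ and $a,b$ are integers with $a+b=n+1$, then
\begin{equation}\label{eq:main}
c(P)=\sum_{p=0}^n\sum_{i\ge1}\left((-1)^{a-i}\binom{p+1}{b+i}+(-1)^{b-i}\binom{p+1}{a+i}\right)i\,I_p(i).
\end{equation}
In particular, for $n=2m-1$,
\begin{equation}\label{eq:odd}
c(P)=\sum_{p=m}^n\sum_{i=1}^{p+1-m}(-1)^{m-i}\binom{p+1}{m+i}\,2i\,I_p(i),
\end{equation}
and for $n=2m$,
\begin{equation}\label{eq:even}
c(P)=\sum_{p=m}^n\sum_{i=1}^{p+1-m}(-1)^{m+1-i}\left(\binom{p+1}{m+i}-\binom{p+1}{m+i+1}\right)i\,I_p(i).
\end{equation}
\end{theorem}

\begin{proof}
A polynomial $g$ with leading term $\gamma t^d$ has constant $d$-th difference: $\sum_k(-1)^k\binom dk g(a-k)=d!\,\gamma$. For $g(t)=t\,\ehr_F(t)$ and $d=\dim F+1$, this constant is $(\dim F+1)\Vol(F)$. Substituting in \eqref{eq:c} and writing $i=a-k$, we get the finite sum
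\begin{equation}\label{eq:diff}
c(P)=\sum_{i\in\Z}(-1)^{a-i}\,i\,N(i),\qquad
N(i)=\sum_F(-1)^{n-\dim F}\binom{\dim F+1}{a-i}\ehr_F(i).
\end{equation}
Let $i\ge1$. Adding up Lemma~\ref{sieve}, with $k=a-i$, over the integral points $x$ of the simple polytope $iP$ gives the first equality below. Reciprocity \eqref{eq:ehr} gives the second:
\[
N(i)=\sum_{p=0}^n\binom{p+1}{b+i}I_p(i),\qquad
N(-i)=(-1)^n\sum_{p=0}^n\binom{p+1}{a+i}I_p(i).
\]
As $(-1)^{a+i}(-i)(-1)^n=(-1)^{b-i}\,i$, the terms of \eqref{eq:diff} with positive and with negative index are the two halves of \eqref{eq:main}. The term with index $0$ vanishes.

Formula \eqref{eq:odd} is the case $a=b=m$, and \eqref{eq:even} is the case $a=m$, $b=m+1$. In both, the binomial coefficients vanish unless $i\le p+1-m$, which forces $p\ge m$.
\end{proof}

{\bf Example.} For $n=3$, formula \eqref{eq:odd} reads $c(P)=4I_3(2)-8I_3(1)-2I_2(1)$. The unit cube has $I_3(2)=1$ and $I_3(1)=I_2(1)=0$. Hence $c(P)=4$, the degree of the $2\times2\times2$ hyperdeterminant, in agreement with the value $24-36+24-8$ given by \eqref{eq:c}.

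\medskip

The criterion \cite[Th.~2.1 (i)]{DN} states that $c(P)=0$ if $P$ is simple and $I_n(j)=0$ for $1\le j\le n/2+1$. It is deduced from \eqref{eq:odd} and \eqref{eq:even} in \cite{DNV} by means of Stanley's monotonicity theorem \cite{S}, but a familiar elementary remark is enough. Let $F$ be a facet of a face $G$, let $v$ be a vertex of $G$ outside $F$, and let $x\in iF^\circ\cap\Z^n$. No facet of $G$ contains both $x/i$ and $v$, so $x+v\in(i+1)G^\circ$. By iteration, $I_p(i)\ne0$ implies $I_n(i+n-p)\ne0$. All terms of \eqref{eq:odd} and \eqref{eq:even} have $i+n-p\le n+1-m\le n/2+1$, so under the hypothesis they all vanish.

\section{An identity of polynomials}

For $0\le p\le n$, let $E_p(t)=v_p\,t^p/p!+\cdots$ be any complex polynomial of degree at most $p$. Following \cite{DNV}, set
\[
F_p=\sum_{q=0}^p(-1)^q\binom{n-q}{n-p}E_q,\qquad
c({\bf E})=\sum_{p=0}^n(-1)^{n-p}(p+1)\,v_p.
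\]

\begin{theorem}\label{formal}
For all integers $a,b$ with $a+b=n+1$,
\[
c({\bf E})=\sum_{p=0}^n\sum_{i\ge1}(-1)^{p-i}\,i\left((-1)^a\binom{p+1}{b+i}F_p(i)+(-1)^b\binom{p+1}{a+i}E_p(-i)\right).
\]
\end{theorem}

\begin{proof}
As in \eqref{eq:diff}, we have $c({\bf E})=\sum_{i\in\Z}(-1)^{a-i}\,i\,N(i)$, now with $N(i)=\sum_q(-1)^{n-q}\binom{q+1}{a-i}E_q(i)$. The negative indices give the terms in $E_p(-i)$. Grouping the faces by dimension in Lemma~\ref{sieve}, say for a simplex, gives
\[
\sum_{p=q}^n(-1)^{n-p}\binom{n-q}{n-p}\binom{p+1}{b+i}=\binom{q+1}{a-i}.
\]
Multiply by $(-1)^{n-q}E_q(i)$ and sum over $q$. This yields $N(i)=\sum_p(-1)^p\binom{p+1}{b+i}F_p(i)$, so the positive indices give the terms in $F_p(i)$.
\end{proof}

For $n=2m-1$, the identity of \cite[Th.~2.1]{DNV} is the case $a=b=m$. For $n=2m$, it is the average of the cases $(a,b)=(m,m+1)$ and $(m+1,m)$.

\begin{thebibliography}{9}

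\bibitem{BR} M. Beck, S. Robins, \emph{Computing the Continuous Discretely}, Springer, New York, 2007.

\bibitem{DN} A. Dickenstein, B. Nill, A simple combinatorial criterion for projective toric manifolds with dual defect, Math. Res. Lett. 17 (2010) 435--448; arXiv:1001.2792.

\bibitem{DNV} A. Dickenstein, B. Nill, M. Vergne, A relation between number of integral points, volumes of faces and degree of the discriminant of smooth lattice polytopes, C. R. Math. Acad. Sci. Paris 350 (2012) 229--233.

\bibitem{E} E. Ehrhart, Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions, C. R. Acad. Sci. Paris 254 (1962) 616--618.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, Boston, 1994.

\bibitem{Mac} I. G. Macdonald, Polynomials associated with finite cell-complexes, J. London Math. Soc. (2) 4 (1971) 181--192.

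\bibitem{Mat} E. N. Materov, The Bott formula for toric varieties, Mosc. Math. J. 2 (2002) 161--182; numbering as in arXiv:math/9904110.

\bibitem{S} R. P. Stanley, A monotonicity property of $h$-vectors and $h^*$-vectors, European J. Combin. 14 (1993) 251--258.

\end{thebibliography}

\end{document}
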